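\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb A}\newcommand{\bF}{\mathbb F}\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\obQ}{\overline{\mathbb Q}}
\newcommand{\sE}{\mathcal E}\newcommand{\sF}{\mathcal F}\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}\newcommand{\sK}{\mathcal K}\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}\newcommand{\sX}{\mathcal X}\newcommand{\sZ}{\mathcal Z}
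\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FT}{FT}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\Tr}{Tr}

\title[Singular Monomial Families]{Singular Monomial Families and Reduced Hypergeometric Functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article expresses, by hypergeometric functions over finite fields, the Frobenius polynomial of each intersection cohomology group of a general hypersurface or complete intersection with prescribed monomials. The monomials, the finite field and the ambient projective toric variety are arbitrary, so all members of the family may be singular. The factors come from irreducible sheaves, and their multiplicities are read off from a single polyhedron. For pencils whose monomials form a circuit of full dimension, we treat every member with non-zero coefficients, in every characteristic.
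\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

The periods of the Legendre family and of the Dwork family are hypergeometric series. Over finite fields, the part of these series is played by the character sums of Greene \cite{Greene} and Katz \cite{Katz}, which give the Frobenius traces of the same families. Miyatani \cite[Theorem 3.7]{Miy} extended this to the pencils $X_\lambda\subset\bP^n_{\bF_q}$ of degree $n+1$ defined by
\begin{equation}\label{eq:miy}
c_1T^{a_1}+\dots+c_{n+1}T^{a_{n+1}}-\lambda T_1\cdots T_{n+1}.
\end{equation}
He factored the zeta function into contributions of Gauss sums and of hypergeometric functions with reduced parameters. His theorem requires that $X_0$ and $X_\lambda$ be smooth, that $\lambda$ avoid the singular point of the hypergeometric functions, and that $q-1$ be divisible by several integers attached to the exponents.

The theorem has since been complemented in several ways. Common factors of the zeta functions of different pencils were found by Doran, Kelly, Salerno, Sperber, Voight and Whitcher \cite{DKa} and by Kloosterman \cite{Klo}. For the quartic surfaces of the form \eqref{eq:miy}, factorizations at all good primes were obtained in \cite{DKb} and \cite{DDG}. Beukers, Cohen and Mellit \cite{BCM} and Abdelraouf \cite{Abd} counted the points of hypersurfaces with $n+2$ monomials in an $n$-dimensional torus, and of compactifications adapted to the Newton polytope.

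Miyatani uses smoothness through purity, which allows him to discard all terms of the wrong weight. For a singular variety, the pure theory is intersection cohomology. It is well understood for a nondegenerate hypersurface in the toric variety of its own Newton polytope \cite{DL}, \cite{Saito}, where the hypersurface is transversal to the orbits. In a fixed ambient space such as $\bP^n$, a system of monomials usually has base points, and its members may be very singular there. Intersection Betti numbers have been computed in special cases, such as torus actions of complexity one \cite{ABL} and certain very symmetric hypersurfaces \cite{Kim}.

\vspace{10pt}

In this article, we prove a factorization theorem without smoothness. Let $X_c$ be cut out by $m$ equations with arbitrarily prescribed monomials and with coefficients $c$, in an arbitrary projective toric variety over $\bF_q$. Theorem \ref{thm:main} states that
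\[
\det\big(1-T\Fr\mid IH^i(X_c)\big)=\prod_{\sigma}\prod_{\fo}P_{\sigma,\fo}\big(c;q^{(i-\dim\sigma)/2}T\big)^{\mu(\sigma,i)}
\]
for all $c$ in a dense open set, which contains the nondegenerate members and, in $\bP^n$, the smooth complete intersections. Here $\sigma$ runs through the faces of the cone spanned by the monomials, and $\fo$ through the Frobenius orbits in a finite group. The polynomial $P_{\sigma,\fo}$ is attached to an explicit hypergeometric function. The exponents $\mu(\sigma,i)$ are non-negative integers, given by a recursion in which the field does not appear. Nothing is assumed on $q$ or on the characteristic. The factors come from irreducible lisse sheaves, so the decomposition cannot be refined over the family.

The theorem also covers the mildest degenerate members. For a hypersurface whose $n+2$ monomials form a circuit of dimension $n$, it thereby determines the Frobenius polynomials of \emph{every} member with non-zero coefficients. For more degenerate members of other families we do not determine the intersection cohomology. For these we obtain, in the case of hypersurfaces in $\bP^n$, a factorization of the Hasse--Weil zeta function with exponents of either sign (Proposition \ref{prop:HW}). Applied to \eqref{eq:miy}, it gives a closed formula for all $q$ and all $\lambda\neq0$ (Corollary \ref{cor:miy}).

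The main observation is that the intersection complex of the total space of the family is the partial Fourier transform of the intersection complex of a toric variety. Its direct image can therefore be computed by the toric decomposition theorem \cite{dCMM}, \cite{dC}. The use of the Fourier transform for hyperplane sections goes back to Brylinski \cite{Bry}. The irreducible sheaves that occur are the top weight parts of the $\ell$-adic GKZ sheaves of Fu \cite{Fu}, whose study rests on the work of Denef and Loeser \cite{DL}.

\vspace{10pt}

The article is arranged as follows. Section 1 defines the reduced hypergeometric functions, realizes them by sheaves, and compares them with the usual functions of one variable. Section 2 introduces the families and finds members to which the intersection complex of the total space specializes. In Section 3, we define the multiplicities (Subsection 3.1), state the main theorem (Subsection 3.2) and prove it (Subsections 3.2--3.4). Subsection 3.5 treats the Hasse--Weil zeta function.

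\subsection*{Notation.}

We put $k=\bF_q$, denote its characteristic by $p$, and fix a prime $\ell\ne p$ and an embedding $\obQ\subset\obQ_\ell$. Sheaves are $\obQ_\ell$-sheaves, cohomology is taken over $\bar k$, and $\Fr$ is the geometric Frobenius. For an equidimensional variety $X$, the intersection complex $\sI_X$ is normalized so that $\sI_X[\dim X]$ is perverse, and $IH^i(X)=H^i(X,\sI_X)$. If $X$ is projective, $IH^i(X)$ is pure of weight $i$ and the hard Lefschetz theorem holds \cite[\S\S5.3, 5.4]{BBD}.

We fix a non-trivial character $\theta$ of $\bF_p$, with Artin--Schreier sheaf $\sL_\theta$, and put $\theta_r=\theta\circ\Tr_{\bF_{q^r}/\bF_p}$. We also fix an injective character $\omega\colon\bar k^\times\to\obQ^\times$. Let $S=\bZ_{(p)}/\bZ$, and let $S_r$ be its subgroup killed by $q^r-1$. For $s\in S_r$, we put
\[
\omega_r^s(x)=\omega(x)^{(q^r-1)s}\quad(x\in\bF_{q^r}^\times),\qquad G_r(s)=\sum_{x\in\bF_{q^r}^\times}\theta_r(x)\omega_r^s(x).
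\]
In particular, $G_r(0)=-1$ and $G_r(ps)=G_r(s)$.

\section{Preliminaries on Reduced Hypergeometric Functions.}

\subsection{Toric varieties and the Fourier transform.}

Let $M$ be a lattice, and let $\Pi\subset M_\bR$ be a rational polyhedron with a vertex. For a non-empty face $E$, let $M_E$ be the lattice of vectors of $M$ parallel to $E$. The normal fan of $\Pi$ defines a toric variety $Y_\Pi$, whose orbits are the tori $O_E=\Spec k[M_E]$. Stanley's polynomials $g_{E,\Pi}(t)$ \cite{Sta} are determined by the conditions $g_{\Pi,\Pi}=1$, $\deg g_{E,\Pi}<(\dim\Pi-\dim E)/2$ for $E\ne\Pi$, and
\begin{equation}\label{eq:g}
t^{\dim\Pi-\dim E}g_{E,\Pi}(1/t)=\sum_{E\le E'\le\Pi}(t-1)^{\dim E'-\dim E}g_{E',\Pi}(t).
\end{equation}
We have $g_{E,\Pi}=1$ if the faces containing $E$ form a Boolean lattice. We use two known results.

\begin{proposition}\label{prop:toric}
\textup{(i) (\cite[\S6]{DL}, \cite{dC}.)} The odd cohomology sheaves of $\sI_{Y_\Pi}$ vanish. The restriction of $\sH^{2j}(\sI_{Y_\Pi})$ to $O_E$ is pulled back from $\Spec k$, its Frobenius eigenvalues all equal $q^j$, and its rank is the coefficient of $t^j$ in $g_{E,\Pi}$.

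\textup{(ii) (\cite[Theorem 1.4.1]{dC}.)} Let $\varphi\colon W\to Y$ be a proper toric morphism over $k$ which is surjective on cocharacter lattices. Then $R\varphi_*\sI_W$ is a direct sum of complexes $\sI_{\overline O}(-j)[-2j]$, where $O$ is an orbit of $Y$ and $j\ge0$.
\end{proposition}

Let $B=\bA^N$, let $B^\vee$ be the dual space, and let $Y$ be a variety. We denote by $\FT$ the unshifted Fourier transform from $Y\times B^\vee$ to $Y\times B$, with kernel $\sL_\theta(\langle\xi,c\rangle)$. By \cite[\S\S1.2, 1.3]{Lau}, the functor $\FT[N]$ is an equivalence that is exact for the perverse $t$-structure. It commutes with inverse images and with direct images with proper support in $Y$. Moreover, $\FT$ sends the constant sheaf on a subbundle of rank $m$ to $\obQ_\ell(-m)[-2m]$ on the annihilator.

\subsection{Definitions and sheaves.}

Let $A\subset M$ be a set of $N$ elements on which some homomorphism $M\to\bZ$ takes the value $1$, and let $C$ be the cone spanned by $A$. We put $B=\bA^A$ and $B^\circ=\Gm^A$. For a face $\sigma$ of $C$, possibly $0$ or $C$, let $A_\sigma=A\cap\sigma$, and let $L_\sigma$ be the group generated by $A_\sigma$. Let
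\[
\Gamma_\sigma\subset L_\sigma\otimes S
\]
be the prime-to-$p$ part of the finite group $M_\sigma/L_\sigma$. For $\tau\le\sigma$, there is a natural map $\Gamma_\tau\to\Gamma_\sigma$.

\begin{definition}\label{def:F}
Let $c\in B^\circ(k)$, $\beta\in\Gamma_\sigma$ and $r\ge1$. We put
\[
H(\sigma,\beta;c)_r=(q^r-1)^{\dim\sigma-\#A_\sigma}\sum_{\substack{s\in S_r^{A_\sigma}\\ \sum s_aa=\beta}}\ \prod_{a\in A_\sigma}G_r(s_a)\,\omega_r^{-s_a}(c_a),
\]
and we define the \emph{reduced hypergeometric function} by
\[
F(\sigma,\beta;c)_r=(-1)^{\dim\sigma}\sum_{\tau\le\sigma}g_{\tau,\sigma}(q^r)\sum_{\substack{\beta'\in\Gamma_\tau\\ \beta'\mapsto\beta}}H(\tau,\beta';c)_r.
\]
For an orbit $\fo\subset\Gamma_\sigma$ of the multiplication by $q$, we put
\[
P_{\sigma,\fo}(c;T)=\exp\Big(-\sum_{r\ge1}\sum_{\beta\in\fo}F(\sigma,\beta;c)_r\frac{T^r}{r}\Big).
\]
\end{definition}

For $\sigma=0$, the last series is $1-T$. Both $H$ and $F$ vanish unless $(q^r-1)\beta=0$. In that case, $\beta$ defines the character $\chi_\beta(x)=\omega\big(x((q^r-1)\beta)\big)$ of $\Hom(L_\sigma,\bF_{q^r}^\times)$. The expansion $\theta_r(z)=(q^r-1)^{-1}\sum_sG_r(s)\omega_r^{-s}(z)$ for $z\neq0$ and the orthogonality of characters give
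\begin{align}
H(\sigma,\beta;c)_r&=\sum_{x\in\Hom(L_\sigma,\bF_{q^r}^\times)}\chi_\beta(x)\,\theta_r\Big(\sum_{a\in A_\sigma}c_ax(a)\Big),\label{eq:GG}\\
\sum_{\beta\in\Gamma_\sigma}H(\sigma,\beta;c)_r&=\sum_{x\in O_\sigma(\bF_{q^r})}\theta_r\Big(\sum_{a\in A_\sigma}c_ax^a\Big).\label{eq:total}
\end{align}
Thus $H$ is the hypergeometric function of Gelfand and Graev; see \cite{Fu}.

Let $\iota_\sigma\colon Y_\sigma=\Spec k[\sigma\cap M]\to B^\vee$ be the finite morphism whose $a$-th coordinate is $x^a$ for $a\in A_\sigma$ and $0$ otherwise.

\begin{proposition}\label{prop:sheaf}
There is a decomposition $\FT(\iota_{\sigma*}\sI_{Y_\sigma})=\bigoplus_\fo\sF_{\sigma,\fo}$ on $B$ with the following properties.

\textup{(i)} $\sF_{\sigma,\fo}[N+\dim\sigma]$ is a simple perverse sheaf. Over $\bar k$, it is a direct sum of simple perverse sheaves indexed by $\beta\in\fo$. These are pairwise non-isomorphic as $(\sigma,\beta)$ varies.

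\textup{(ii)} The trace of $\Fr^r$ on the stalk of $\sF_{\sigma,\fo}[\dim\sigma]$ at $c\in B^\circ(k)$ is $\sum_{\beta\in\fo}F(\sigma,\beta;c)_r$.
\end{proposition}

\begin{proof}
The morphism $\iota_\sigma$ maps each orbit $O_\tau$ by an isogeny onto $O'_\tau=\Spec k[L_\tau]$, and these images are disjoint. Over $\bar k$, the direct image of $\obQ_\ell$ by this isogeny is the sum of the Kummer sheaves $\sL_{\beta'}$ for $\beta'\in\Gamma_\tau$. They are pairwise non-isomorphic, and their Galois orbits are the orbits of the multiplication by $q$. If $(q^r-1)\beta'=0$, the summand $\sL_{\beta'}$ is defined over $\bF_{q^r}$ and has trace function $\chi_{\beta'}$.

A finite direct image commutes with intermediate extension. Hence $\iota_{\sigma*}\sI_{Y_\sigma}$ is, over $\bar k$, the sum of the intermediate extensions of the $\sL_\beta$ for $\beta\in\Gamma_\sigma$. Grouping them by orbits and applying $\FT$, we obtain the decomposition and (i).

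These intermediate extensions are the eigenspaces of the group of $\bar k$-points of the kernel of $O_\sigma\to O'_\sigma$, which is dual to $\Gamma_\sigma$. By Proposition \ref{prop:toric} (i), the restriction of $\sH^{2j}(\iota_{\sigma*}\sI_{Y_\sigma})$ to $O'_\tau$ is the tensor product of $H^0(O_\tau,\sH^{2j}\sI_{Y_\sigma})$ and $\bigoplus_{\beta'}\sL_{\beta'}$. The group acts trivially on the first factor, because its action extends to the connected group $O_\sigma$. The $\beta$-th eigenspace therefore consists of the terms with $\beta'\mapsto\beta$. Summands that are not fixed by $\Fr^r$ do not contribute to the trace, so (ii) follows from the trace formula and \eqref{eq:GG}.
\end{proof}

\subsection{The case of one variable.}

When $A_\sigma$ has at most one relation, the sum over the faces can be carried out.

\begin{proposition}\label{prop:one}
Assume that $\beta=\sum s_aa\in\Gamma_\sigma$ with $s\in S_r^{A_\sigma}$.

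\textup{(i)} Let $\#A_\sigma=\dim\sigma$. Then $F(\sigma,\beta;c)_r$ is zero if some $s_a$ is zero, and equals $\prod_a\big(-G_r(s_a)\omega_r^{-s_a}(c_a)\big)$ otherwise.

\textup{(ii)} Let $\#A_\sigma=\dim\sigma+1$, and let $\sum\gamma_aa=0$ be a primitive relation. For $u\in S$, put
\[
n_\pm(u)=\#\{a\mid\pm\gamma_a>0,\ s_a+\gamma_au=0\},\qquad\epsilon(u)=\min\{n_+(u),n_-(u)\}.
\]
Then $F(\sigma,\beta;c)_r$ is zero if $\gamma_a=0$ and $s_a=0$ for some $a$. Otherwise it equals
\begin{equation}\label{eq:BCM}
\frac{(-1)^{\dim\sigma}}{q^r-1}\sum_{u\in S_r}q^{r\epsilon(u)}\prod_{a\in A_\sigma}G_r(s_a+\gamma_au)\,\omega_r^{-s_a-\gamma_au}(c_a).
\end{equation}
\end{proposition}

\begin{proof}
Let $s'\in S_r^{A_\sigma}$ satisfy $\sum s'_aa=\beta$, and put $Z=\{a\mid s'_a=0\}$. The vector $s'$ contributes to the term of $\tau$ in Definition \ref{def:F} exactly when $I=A_\sigma\setminus A_\tau$ lies in $Z$. Since $G_r(0)=-1$, the product $\prod_{a\in A_\sigma}G_r(s'_a)\omega_r^{-s'_a}(c_a)$ occurs in $(-1)^{\dim\sigma}F$ with the coefficient
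\[
w(Z)=\sum_{\tau:\,I\subset Z}(-1)^{\#I}(t-1)^{\dim\tau-\#A_\tau}g_{\tau,\sigma}(t),\qquad t=q^r.
\]
In case (i), we have $s'=s$, every subset $I$ occurs and $g_{\tau,\sigma}=1$. Hence $w(Z)=0$ unless $Z=\emptyset$, and (i) follows.

In case (ii), we have $s'=s+\gamma u$ for a unique $u\in S_r$. Split each $I\subset A_\sigma$ as $I_+\sqcup I_-\sqcup I_0$ according to the sign of $\gamma_a$. The set $I$ is the complement of a face if and only if it is the support of a non-negative vector orthogonal to $\gamma$. This means that $I_+$ and $I_-$ are both empty or both non-empty. Put
\[
h_I(t)=\sum_{J\subset I_+\cup I_-}(-1)^{\#J}t^{\min\{\#J_+,\#J_-\}}.
\]
It vanishes if $I$ is not the complement of a face. We claim that otherwise
\[
h_I=(t-1)^{1+\dim\tau-\#A_\tau}g_{\tau,\sigma}.
\]
If $I=I_0$, both sides are $1$. In the other case, $\dim\tau=\#A_\tau$ and $\dim\sigma-\dim\tau=\#I-1$, and $h_I/(t-1)$ is a polynomial of degree less than $(\#I-1)/2$. By induction on $\#I$, it remains to verify \eqref{eq:g}. After multiplication by $t-1$, it reads
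\[
-t^{\#I}h_I(1/t)=\sum_{I'\subset I}(t-1)^{\#I-\#I'}h_{I'}(t).
\]
The right-hand side is $t^{\#I}\sum_J(-1)^{\#J}t^{-\max\{\#J_+,\#J_-\}}$. The equation thus amounts to $\sum_J(-1)^{\#J}(t^{-\#J_+}+t^{-\#J_-})=0$, which holds because $I_+$ and $I_-$ are non-empty.

By the claim, $(t-1)w(Z)=\sum_{I\subset Z}(-1)^{\#I}h_I$. This is zero if $Z_0\ne\emptyset$, and is $t^{\min\{\#Z_+,\#Z_-\}}=t^{\epsilon(u)}$ otherwise.
\end{proof}

From now on, $\gamma'_a$ denotes the prime-to-$p$ part of $\gamma_a$, with its sign; we put $\gamma'_a=0$ if $\gamma_a=0$.

\begin{remark}\label{rem:katz}
If $p\nmid\prod\gamma_a$, then \eqref{eq:BCM} is, up to normalization, the sum of \cite{BCM} and \cite{Abd}. For any $p$, let $D_\pm$ be the multiset that contains $u\in S$ with multiplicity $n_\pm(u)-\epsilon(u)$. Assume that all $u$ with $n_\pm(u)>0$ lie in $S_r$. The product $G_r(u)G_r(-u)$ equals $q^r\omega_r^u(-1)$, except that it is $1$ for $u=0$. The factor $q^{r\epsilon(u)}$ therefore makes the cancellation of common parameters exact. By the Davenport--Hasse product formula and $G_r(pu)=G_r(u)$, the sum \eqref{eq:BCM} is then proportional to
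\[
\sum_{u\in S_r}\prod_{v\in D_+}G_r(u-v)\prod_{v\in D_-}G_r(v-u)\cdot\omega_r^u(z),\qquad z=\pm\prod_{\gamma_a\ne0}(\gamma'_a)^{\gamma'_a}c_a^{-\gamma_a}.
\]
This is Katz's sum \cite[\S8.2]{Katz} with the disjoint parameters $D_+$ and $D_-$. For \eqref{eq:miy}, under the assumptions of \cite{Miy}, it is the function with reduced parameters used there.
\end{remark}

\section{Monomial Families and Specialization.}

\subsection{The families and their admissible members.}

Let $n>m\ge1$ and put $d=n-m$. Let $\Delta\subset\bR^n$ be a lattice polytope of dimension $n$. We put $V=Y_\Delta$ and denote its torus by $\bT$. Let $A_1,\dots,A_m\subset\bZ^n$ be non-empty finite sets. We apply Section 1 to
\[
M=\bZ^n\oplus\bZ^m,\qquad A=\bigcup_{i=1}^mA_i\times\{\mathbf e_i\},
\]
where $\mathbf e_1,\dots,\mathbf e_m$ is the standard basis. A point $c\in B$ gives the Laurent polynomials $f_i=\sum_{u\in A_i}c_{(u,\mathbf e_i)}x^u$. Let $Z_c\subset\bT$ be their common zero locus, and let $X_c$ be its closure in $V$. For instance, every hypersurface in $\bP^n$ that contains no coordinate hyperplane is some $X_c$ with $c\in B^\circ$.

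For $\nu\in\bN^A$ and $a\in A$, we write $a'=p^{\nu_a}a$. Let $L'_\tau$ be the group generated by the $a'$ with $a\in A_\tau$. Put $L'=L'_C$, and let $\Lambda$ be the convex hull of $0$ and all $a'$.

\begin{definition}\label{def:adm}
Let $c\in B^\circ(\bar k)$. A face $\delta$ of $\Lambda$ with $0\notin\delta$ is \emph{degenerate for $c$} if there is an $x\in\Hom(L',\bar k^\times)$ such that
\[
\sum_{a'\in\delta}c_a^{p^{\nu_a}}x(a')\otimes a'=0\quad\text{in }\bar k\otimes L'.
\]
We call $c$ \emph{admissible} if, for some $\nu$, no face is degenerate. We call $c$ \emph{nearly admissible} if, for some $\nu$, every degenerate face has dimension $n+m-1$.
\end{definition}

If $\sum y_if_i$ is nondegenerate with respect to its Newton polyhedron in the usual sense \cite{DL}, then $c$ is admissible with $\nu=0$. Nondegeneracy relative to a smaller lattice was considered by Adolphson and Sperber \cite{ASl}. The freedom in $\nu$ lets us treat pencils in all characteristics.

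\begin{proposition}\label{prop:pencil}
If $N=\dim C$, then every $c\in B^\circ(\bar k)$ is admissible. Assume that $N=\dim C+1$, and let $\sum\gamma_aa=0$ be a primitive relation. Then $c$ is admissible unless
\begin{equation}\label{eq:exc}
\sum_a\gamma'_a=0\quad\text{and}\quad\prod_ac_a^{\gamma_a}=\prod_{\gamma_a\ne0}(\gamma'_a)^{\gamma'_a}.
\end{equation}
If moreover $\dim C=n+m$ and no $\gamma_a$ is zero, then every $c$ is nearly admissible.
\end{proposition}

\begin{proof}
In the first case, the $a'$ form a basis of $L'$. In the second, choose $\nu$ with $\gamma_a=p^{\nu_a}\gamma'_a$. The relations among the $a'$ are generated by $\gamma'$, so $\bar k\otimes L'=\bar k^A/\bar k\gamma'$.

Let $\delta$ be degenerate. Put $w_a=c_a^{p^{\nu_a}}x(a')$ if $a'\in\delta$, and $w_a=0$ otherwise. Then $w$ is a non-zero multiple of $\gamma'$ in $\bar k^A$. Hence $a'\in\delta$ if and only if $\gamma_a\ne0$, which proves the last assertion. Applying a linear form that equals $1$ on $\delta$ to $\sum\gamma'_aa'=0$, we get $\sum\gamma'_a=0$. Computing $\prod_{\gamma_a\neq0}w_a^{\gamma'_a}$ in two ways gives the other equation of \eqref{eq:exc}.
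\end{proof}

\begin{example}
(i) For \eqref{eq:miy}, we have $\gamma=(\alpha_1,\dots,\alpha_{n+1},-\alpha)$ with $\alpha_i>0$ and $\alpha=\sum\alpha_i$ \cite[Proposition 2.2]{Miy}. If $p$ divides none of these integers, then \eqref{eq:exc} reads $\lambda^\alpha=\alpha^\alpha\prod(c_i/\alpha_i)^{\alpha_i}$. These are the values excluded in \cite{Miy}.

(ii) For $n\ge4$, consider the Markoff--Hurwitz pencil
\[
T_{n+1}^{n-2}(T_1^2+\dots+T_n^2)+T_{n+1}^n-\lambda T_1\cdots T_n.
\]
All of its members are singular along $T_i=T_j=T_{n+1}=0$ for $i<j\le n$. Since $\gamma=(1,\dots,1,2-n,-2)$, every member with $\lambda\ne0$ is nearly admissible, in every characteristic.
\end{example}

\subsection{Local acyclicity.}

We write ``ULA'' for ``universally locally acyclic over $B$''. A subscript $c$ denotes the fiber over $c$, or the restriction to that fiber. The proof of the next lemma uses the toric compactification of \cite{DL}.

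\begin{lemma}\label{lem:ula}
Fix $\nu\in\bN^A$. Let $\tau$ be a face of $C$, and let $M_1\subset M$ be a sublattice containing $A_\tau$. Let $\rho$ be a homomorphism from $\Spec k[M_1]$ to the torus of a complete toric variety $V_1$. Consider the complex
\[
\sK=R(\rho\times\mathrm{id})_!\,\sL_\theta\Big(\sum_{a\in A_\tau}c_ax^a\Big)\quad\text{on }V_1\times B^\circ.
\]
Then $\sK$ is ULA outside a closed subset $R$ with the following properties. If $\tau$ contains no face degenerate for $c$, then $R_c$ is empty. If all faces degenerate for $c$ have dimension $n+m-1$, then $R_c$ is finite.
\end{lemma}

\begin{proof}
Since $\sL_\theta(z^p)\cong\sL_\theta(z)$, we may replace the polynomial by $f'=\sum_{a\in A_\tau}c_a^{p^{\nu_a}}x^{a'}$. Choose $L'_\tau\subset M'\subset M_1$ such that $M_1/M'$ is a finite $p$-group and $M'/L'_\tau$ has no $p$-torsion. Choose a complete fan, regular with respect to $M'$, which refines both the normal fan of the face $\Lambda\cap\tau$ of $\Lambda$ and the inverse image of the fan of $V_1$.

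This fan defines toric varieties $Y_1$ and $Y'$ for the lattices $M_1$ and $M'$. The morphism $Y_1\to Y'$ is a universal homeomorphism, and $\rho$ extends to a proper morphism $Y_1\to V_1$. Proper direct images preserve the ULA property. It therefore suffices to construct a closed subset $R'\subset Y'\times B^\circ$ with the stated properties for the extension by zero of $\sL_\theta(f')$.

A maximal cone gives an affine space with coordinates $z_i$. It also gives a vertex $b$ of $\Lambda\cap\tau$ such that $z^{-b}$ and $h=z^{-b}f'$ are polynomials in the $z_i$. On this chart, define $R'$ by
\[
z^{-b}=0,\qquad z_i\frac{\partial h}{\partial z_i}+b_ih=0\quad\text{for all }i.
\]
Let $w$ be a point of the chart, and let $\delta\ni b$ be the face of $\Lambda\cap\tau$ determined by the cone of its orbit. For $u\in\Lambda\cap\tau\cap M'$, the monomial $z^{u-b}$ is non-zero at $w$ exactly when $u\in\delta$. Thus $(w,c)\in R'$ if and only if
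\[
0\notin\delta\quad\text{and}\quad\sum_{a'\in\delta}c_a^{p^{\nu_a}}z^{a'-b}(w)\otimes a'=0\ \text{ in }\bar k\otimes M'.
\]
This condition does not depend on the chart, so $R'$ is a well-defined closed subset. The condition implies that $\delta$ is degenerate for $c$, because $\bar k\otimes L'_\tau\to\bar k\otimes M'$ is injective and $\bar k^\times$-valued characters extend from sublattices. This proves the first property. If $\dim\delta=n+m-1$, the orbit of $w$ has codimension one. Under the second hypothesis, $R'_c$ is thus a complete variety lying in a disjoint union of affine orbits of the same dimension, so it is finite.

Now let $(w,c)\notin R'$. If $z^{-b}(w)\ne0$, then $f'$ is regular near $(w,c)$, and the lisse factor $\sL_\theta(f')$ may be ignored. Otherwise, $z_i\,\partial h/\partial z_i+b_ih$ is non-zero at $(w,c)$ for some $i$. If $z_i(w)\ne0$, we replace $z_i$ by $z_i^{b_i}h$. If $z_i(w)=0$, then $h$ is a unit and $p\nmid b_i$, and we replace $z_i$ by $z_ih^{1/b_i}$ on an \'etale neighborhood. In both cases we obtain \'etale coordinates relative to $B^\circ$, in which the boundary is a union of coordinate hyperplanes and $f'$ is a Laurent monomial with coefficient $1$.

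Hence, in all cases, our sheaf is \'etale locally a constant family over $B^\circ$, up to a lisse factor. A constant family is ULA \cite[Th.\ finitude, 2.16]{SGA}.
\end{proof}

Let $\sZ\subset\bT\times B$ be the total space of the $Z_c$. It is a vector bundle over $\bT$, and is smooth of dimension $N+d$. Let $\sX$ be its closure in $V\times B$. We denote by $\sE$ the constant sheaf on $\sZ$, and by $\sI$ the complex $\sI_\sX$, both extended by zero to $V\times B$. Let $\pi\colon V\times B\to B$ be the projection.

\begin{corollary}\label{cor:ula}
If $c$ is admissible, then $\sE$ is ULA over a neighborhood of $c$. If $c$ is nearly admissible, then $\sE$ is ULA on an open set that contains all but finitely many points of $V\times\{c\}$.
\end{corollary}

\begin{proof}
The complex $\sE(-m)[-2m]$ is the direct image with proper support of $\sL_\theta(\sum y_if_i)$ from $\bT\times\bA^m\times B$. Stratify $\bA^m$ by the tori $\Gm^I$ for $I\subset\{1,\dots,m\}$. To each stratum, apply Lemma \ref{lem:ula} with $M_1=\bZ^n\oplus\bZ^I$, $\tau=C\cap(M_1)_\bR$ and $V_1=V$.
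\end{proof}

\subsection{Restriction of the intersection complex.}

The immersion $\sZ\to V\times B$ is affine. Hence there is a distinguished triangle
\begin{equation}\label{eq:N}
\sN\to\sE\to\sI\to\sN[1]
\end{equation}
which becomes a short exact sequence of perverse sheaves after the shift $[N+d]$.

We use three facts from Hansen and Scholze \cite[Theorem 1.9, Corollary 1.12, \S3]{HS}, due in part to Gaitsgory. Subquotients of a ULA perverse sheaf are ULA. The restriction of a ULA perverse sheaf to a geometric fiber, shifted by $[-N]$, is perverse. Finally, this shifted restriction commutes with duality up to a twist.

\begin{lemma}\label{lem:spec}
Assume that $\sE$ is ULA on an open set $\Omega\subset V\times B$. Then so are $\sN$ and $\sI$. For every $c$, the variety $X_c\cap\Omega_c$ is empty or of pure dimension $d$, and $\sI_c\cong\sI_{X_c}$ on $\Omega_c$.
\end{lemma}

\begin{proof}
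The first assertion is the first fact. We now work on $\Omega_c$. By the second fact, $\sE_c[d]$ is perverse and $\sI_c[d]$ is a quotient of it. In particular $\dim Z_c\le d$. Since $Z_c$ is defined by $m$ equations, it has pure dimension $d$.

A perverse sheaf whose support has dimension less than $d$ lies in degrees greater than $-d$, so it receives no non-zero morphism from $\sE_c[d]$. Therefore $\sI_c[d]$ has no such quotient. It is self-dual up to a twist by the third fact, so it has no such subobject either. It is supported on $X_c$ and is the shifted constant sheaf on $Z_c$. These properties characterize $\sI_{X_c}[d]$.
\end{proof}

Let $U_1$ be the largest open subset of $B^\circ$ over which $\sE$ is ULA. If $V=\bP^n$, we regard the $f_i$ as forms not divisible by any variable. We then let $U_2\subset B^\circ$ be the open set where these forms define a smooth complete intersection of dimension $d$ that meets $\bT$. For other $V$, let $U_2=\emptyset$. We put $U=U_1\cup U_2$.

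\begin{proposition}\label{prop:U}
The set $U$ is dense and contains all admissible points. On $U$, the sheaves $R^i\pi_*\sI$ are lisse, with stalks $IH^i(X_c)$.
\end{proposition}

\begin{proof}
The set $U_1$ is dense by generic local acyclicity \cite[Th.\ finitude, 2.13]{SGA}, and it contains the admissible points by Corollary \ref{cor:ula}. Over $U_1$, the last assertion follows from Lemma \ref{lem:spec} and the properness of $\pi$. Over $U_2$, the forms define a smooth proper family whose fibers are geometrically irreducible and meet $\bT$. This family coincides with $\sX$, its fibers are the $X_c$, and $\sI$ is the constant sheaf on it.
\end{proof}

\section{Factorization of Frobenius Polynomials.}

\subsection{The multiplicities.}

Consider the Minkowski sum
\[
\Pi=(\Delta\times\{0\})+C\subset M_\bR,
\]
which has dimension $n+m$. The recession cone $\rec E$ of a face $E$ of $\Pi$ is a face of $C$. We define polynomials $\mu_\sigma(t)=\sum_j\mu_{\sigma,j}t^j$, by descending induction on the faces of $C$, through the equations
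\begin{equation}\label{eq:mu}
\sum_{\sigma\ge\tau}g_{\tau,\sigma}(t)\,\mu_\sigma(t)=\sum_{\rec E=\tau}(t-1)^{\dim E-\dim\tau}g_{E,\Pi}(t).
\end{equation}
They are local $h$-polynomials of the kind studied in \cite{dCMM} and \cite{KS}. We put
\[
\mu(\sigma,i)=\mu_{\sigma,\,m+(i-\dim\sigma)/2},
\]
which is understood to be zero if $i-\dim\sigma$ is odd, and
\[
Q_i(c;T)=\prod_{\sigma\le C}\ \prod_{\fo\subset\Gamma_\sigma}P_{\sigma,\fo}\big(c;q^{(i-\dim\sigma)/2}T\big)^{\mu(\sigma,i)}.
\]

\begin{example}\label{ex:mu}
(i) Let $\dim C=n+m$. Then $\Pi$ is the only face with recession cone $C$, so $\mu_C=1$. Thus $C$ contributes to $Q_d$ only, with the factors $P_{C,\fo}(c;q^{-m}T)$. A facet $\sigma$ is the recession cone of exactly one face, so $\mu_\sigma=0$. If $\sigma$ has codimension two and is the recession cone of $b$ facets of $\Pi$, then the right-hand side of \eqref{eq:mu} is $(b+1)+b(t-1)$, so $\mu_\sigma=bt$.

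(ii) Consider hypersurfaces in $\bP^n$ whose monomials include a power of each variable, such as the Dwork family. Then $\Pi$ is a simplicial cone with its vertex cut off. We find $\mu_C=1$, $\mu_0=t+\dots+t^n$, and $\mu_\sigma=0$ for all other faces.
\end{example}

\subsection{The main theorem and a reduction.}

\begin{theorem}\label{thm:main}
Let $k=\bF_q$, $V$ and $A_1,\dots,A_m$ be arbitrary, and let $U$ be the dense open set of Proposition \ref{prop:U}.

\textup{(i)} The integers $\mu(\sigma,i)$ are non-negative. For all $c\in U(k)$ and all $i$,
\[
\det\big(1-T\Fr\mid IH^i(X_c)\big)=Q_i(c;T).
\]
Each $P_{\sigma,\fo}(c;T)$ with $\mu_\sigma\ne0$ is a polynomial whose reciprocal roots have weight $\dim\sigma$.

\textup{(ii)} This factorization comes from a direct sum decomposition of the lisse sheaf $R^i\pi_*\sI$ on $U$. Each pair $(\sigma,\fo)$ with a non-constant factor corresponds to an irreducible summand, and distinct pairs give non-isomorphic summands. Over $\bar k$, the summand of $(\sigma,\fo)$ has $\#\fo$ irreducible constituents.

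\textup{(iii)} If $c\in B^\circ(k)$ is admissible by means of $\nu$, then
\[
\deg P_{\sigma,\fo}(c;T)=\sum_{\tau\le\sigma}(-1)^{\dim\sigma-\dim\tau}g_{\tau,\sigma}(1)\,v_\tau\,\#\{\beta'\in\Gamma_\tau\mid\beta'\text{ maps into }\fo\}.
\]
Here $v_\tau$ is $(\dim\tau)!$ times the volume of $\Lambda\cap\tau$ with respect to $L'_\tau$, and $v_0=1$.

\textup{(iv)} Assume that $\dim C=n+m$ and that $c\in B^\circ(k)$ is nearly admissible. Then
\[
\prod_{\fo\subset\Gamma_C}P_{C,\fo}(c;q^{-m}T)=\frac{P^-(T)\,P^0(T)}{P^+(T)},
\]
where $P^-$, $P^0$ and $P^+$ are polynomials with constant term $1$ whose reciprocal roots have weights $<d$, $d$ and $d+1$ respectively. Moreover,
\[
\det\big(1-T\Fr\mid IH^i(X_c)\big)=Q_i(c;T)\cdot
\begin{cases}
P^+(T/q)&\text{if }i=d-1,\\
P^+(T)/P^-(T)&\text{if }i=d,\\
P^+(T)&\text{if }i=d+1,\\
1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Together with Propositions \ref{prop:one} and \ref{prop:pencil}, the theorem gives the following statement on pencils.

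\begin{corollary}
Assume that $N=\dim C+1$. Over every finite field, Theorem \ref{thm:main} \textup{(i)} applies to all $c\in B^\circ(k)$ that do not satisfy \eqref{eq:exc}. Each non-constant factor is given by a product of Gauss sums or by the one-variable function \eqref{eq:BCM}. If $\dim C=n+m$ and no $\gamma_a$ is zero, then Theorem \ref{thm:main} \textup{(iv)} applies to all remaining $c\in B^\circ(k)$.
\end{corollary}

\begin{remark}
The factor $P_{C,\{0\}}(c;T)$ depends only on $c$ and on the linear relations among the elements of $A$. Families of the same dimensions with the same relations therefore share this factor, whatever their singularities and the characteristic. This is the analogue in intersection cohomology of the common factors of \cite{DKa} and \cite{Klo}. For $\nu=0$, the formula in (iii) corresponds to Fu's rank formula \cite[Theorem 0.5]{Fu}.
\end{remark}

The theorem rests on the following decomposition, which holds over the whole of $B$. We prove it in the next subsection.

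\begin{proposition}\label{prop:decomp}
We have $\mu_{\sigma,j}\ge0$ and $\mu(\sigma,i)=\mu(\sigma,2d-i)$, and
\[
R\pi_*\sI\cong\bigoplus_{\sigma,\fo,j}\big(\sF_{\sigma,\fo}(m-j)[2m-2j]\big)^{\oplus\mu_{\sigma,j}}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(i)--(iii)}]
Let $\mu_\sigma\ne0$. By Propositions \ref{prop:U} and \ref{prop:decomp}, the cohomology sheaves of $\sF_{\sigma,\fo}$ are lisse on $U$. Since $\sF_{\sigma,\fo}[N+\dim\sigma]$ is perverse, they vanish there outside degree $\dim\sigma$. By Proposition \ref{prop:sheaf} (ii), $P_{\sigma,\fo}(c;T)$ is the Frobenius polynomial at $c$ of the remaining sheaf.

The summand with index $j$ contributes to $IH^i(X_c)$ for $i=\dim\sigma-2m+2j$, and its twist multiplies the eigenvalues by $q^{j-m}=q^{(i-\dim\sigma)/2}$. This gives the formula of (i). The assertion on weights follows from the purity of $IH^i(X_c)$.

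The restriction of a simple perverse sheaf to an open set is simple or zero, and it determines the sheaf if it is non-zero. Hence (ii) follows from Proposition \ref{prop:sheaf} (i).

The degree in (iii) is the Euler characteristic of the stalk of $\sF_{\sigma,\fo}[\dim\sigma]$ at $c$. By the description of the strata in the proof of Proposition \ref{prop:sheaf}, it suffices to show that
\[
\chi_c\Big(O'_\tau,\ \sL_{\beta'}\otimes\sL_\theta\big(\textstyle\sum_{a\in A_\tau}c_a^{p^{\nu_a}}x^{a'}\big)\Big)=(-1)^{\dim\tau}v_\tau,
\]
where $\chi_c$ is the Euler characteristic with compact support. The morphism $O'_\tau\to\Spec k[L'_\tau]$ is a universal homeomorphism, and the polynomial is nondegenerate on the latter torus by admissibility. The equality is therefore the volume formula for nondegenerate twisted exponential sums \cite{ASt}, \cite{Fut}.
\end{proof}

\subsection{Proof: The Fourier transform of the total space.}

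We prove Proposition \ref{prop:decomp}. Put $W=Y_\Pi$. The normal fan of a Minkowski sum is the common refinement of the normal fans of the summands. Hence there are toric morphisms $W\to V$ and $\varphi\colon W\to Y_C$. Together with $\iota_C$, they define
\[
\psi\colon W\to V\times B^\vee.
\]

\begin{lemma}\label{lem:FT}
We have $\FT(\psi_*\sI_W)\cong\sI(-m)[-2m]$ on $V\times B$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $\Delta$, and let $C_v$ be the cone spanned by $\Delta-v$. The inverse image in $W$ of the chart $\Spec k[C_v\cap\bZ^n]$ of $V$ is $\Spec k[(C_v+C)\cap M]$. The cone $C_v+C$ is spanned by $C_v\cap\bZ^n$ and $A$. Hence $\psi$ is finite.

By localization, the inverse image of $\bT$ in $W$ is $\Spec k[\bZ^n\oplus\bN^m]=\bT\times\bA^m$. On this open set,
\[
\psi(x,y)=\big(x,(y_ix^u)_{(u,\mathbf e_i)\in A}\big).
\]
This is an isomorphism onto a subbundle of rank $m$ of $\bT\times B^\vee$, whose annihilator is $\sZ$.

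Since $\psi$ is finite, $\psi_*\sI_W[n+m]$ is the intermediate extension of the shifted constant sheaf on this subbundle. It is thus a simple perverse sheaf, and so is $\FT(\psi_*\sI_W)[n+m+N]$. The restriction of the latter to $\bT\times B$ is $\obQ_{\ell,\sZ}(-m)[N+d]$. A simple perverse sheaf is the intermediate extension of any non-zero restriction to an open set. Hence it equals $\sI(-m)[N+d]$.
\end{proof}

The fan of $W$ has the dual cone of $C$ as its support, so $\varphi$ is proper. It is surjective on cocharacter lattices, because $M_C$ is saturated in $M$. Proposition \ref{prop:toric} (ii) gives
\begin{equation}\label{eq:DT}
R\varphi_*\sI_W\cong\bigoplus_{\sigma,j}\big(\sI_{Y_\sigma}(-j)[-2j]\big)^{\oplus\mu'_{\sigma,j}}
\end{equation}
with integers $\mu'_{\sigma,j}\ge0$.

The morphism $\varphi$ maps $O_E$ onto $O_{\rec E}$. Since $M_{\rec E}$ is saturated in $M_E$, this is a trivial bundle whose fiber is a split torus. Take the trace of $\Fr^r$ on both sides of \eqref{eq:DT} at the unit of $O_\tau$. By Proposition \ref{prop:toric} (i), we obtain \eqref{eq:mu} at $t=q^r$, with $\mu'$ in place of $\mu$. As $r$ is arbitrary, $\mu'=\mu$. The self-duality of $\sI_W$ gives $\mu_{\sigma,j}=\mu_{\sigma,\,n+m-\dim\sigma-j}$, which is the asserted symmetry.

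Finally, $\FT$ commutes with the direct image along $V\to\Spec k$. Lemma \ref{lem:FT} therefore gives
\[
R\pi_*\sI(-m)[-2m]\cong\FT(\iota_{C*}R\varphi_*\sI_W).
\]
We substitute \eqref{eq:DT} and apply Proposition \ref{prop:sheaf}. This proves Proposition \ref{prop:decomp}.\qed

\subsection{Proof: Nearly admissible members.}

We prove Theorem \ref{thm:main} (iv). In this subsection, $\dim C=n+m$ and $c\in B^\circ(k)$ is nearly admissible.

\begin{lemma}\label{lem:lisse}
The cohomology sheaves of $R\pi_*\sN$, and those of $\sF_{\sigma,\fo}$ for $\sigma\ne C$, are lisse near $c$.
\end{lemma}

\begin{proof}
Let $\tau\ne C$, and let $\sK_\tau$ be the Fourier transform of the direct image with proper support of $\obQ_\ell$ by $O_\tau\to B^\vee$. A degenerate face spans $M_\bR$, so it is not contained in $\tau$. Lemma \ref{lem:ula}, with $M_1=M_\tau$ and $V_1$ a point, shows that $\sK_\tau$ has lisse cohomology sheaves near $c$. By Proposition \ref{prop:toric} (i), the complex $\FT(\iota_{\sigma*}\sI_{Y_\sigma})$ for $\sigma\neq C$ is, over $\bar k$, a successive extension of shifts of such $\sK_\tau$. This proves the assertion on $\sF_{\sigma,\fo}$.

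By \eqref{eq:N}, $\sN[1]$ is the restriction of $\sI$ to $(V\setminus\bT)\times B$. By Lemma \ref{lem:FT} and base change, $R\pi_*\sN$ is, up to shift and twist, the Fourier transform of the direct image in $B^\vee$ of the restriction of $\sI_W$ to $W\setminus(\bT\times\bA^m)$. This closed set is a union of orbits $O_E$ with $E\ne\Pi$. Each of them is a trivial torus bundle over $O_{\rec E}$, and $\rec E\ne C$. Hence $R\pi_*\sN$ is also, over $\bar k$, a successive extension of shifts of the $\sK_\tau$ with $\tau\neq C$.
\end{proof}

By Corollary \ref{cor:ula} and Lemma \ref{lem:spec}, there is a finite closed subset $\Sigma\subset V$ such that $\sN$ and $\sI$ are ULA along $(V\setminus\Sigma)\times\{c\}$, and $\sI_c\cong\sI_{X_c}$ on $V\setminus\Sigma$. Every component of $Z_c$ has dimension at least $d\ge1$, so $X_c$ has pure dimension $d$.

Choose a line in $B_{\bar k}$ through $c$ that meets $U_1$. Let $\bar\eta$ be a geometric generic point of its henselization at $c$, and let $\Psi$ and $\Phi$ be the nearby and vanishing cycle functors. Recall that $\Psi$ preserves perversity \cite[\S4]{Ill}.

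The complex $\Phi(\sN)$ is supported on $\Sigma$, and $R\Gamma(V,\Phi(\sN))=0$ by Lemma \ref{lem:lisse}. Hence $\Phi(\sN)=0$, and $\sN_c[d]\cong\Psi(\sN)[d]$ is perverse. In particular, $\sN_c$ lies in degrees at most $d$. Since $\sE_c$ lies in degree $0$, the triangle \eqref{eq:N} gives
\[
\sH^i(\sI_c)=0\quad\text{for }i\ge d.
\]
The complex $\sI_{X_c}$ satisfies the same vanishing, and both complexes are mixed of weights at most $0$. For $\sK=\sI_c$ and for $\sK=\sI_{X_c}$, consider the exact sequence
\[
H^{i-1}(\Sigma,\sK)\to H^i_c(V\setminus\Sigma,\sK)\to H^i(V,\sK)\to H^i(\Sigma,\sK).
\]
Its second term is the same for both complexes. We conclude:
\begin{enumerate}
\item[(a)] $H^i(V,\sI_c)\cong IH^i(X_c)$ for $i>d$.
\item[(b)] $H^d(V,\sI_c)$ has weights at most $d$, and its eigenvalues of weight $d$ are, with multiplicities, the eigenvalues on $IH^d(X_c)$.
\end{enumerate}

We now evaluate $H^i(V,\sI_c)$ by Proposition \ref{prop:decomp}. By Lemma \ref{lem:lisse}, each summand with $\sigma\ne C$ is a shifted lisse sheaf near $c$. It is pure on a dense open set by part (i), and hence at $c$ \cite[1.8.10]{Weil}. These summands contribute exactly their factors of $Q_i$.

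By Example \ref{ex:mu} (i), the remaining part is $\sF=\bigoplus_\fo\sF_{C,\fo}(m)[2m]$. By perversity, it has no cohomology in degrees below $d$, and its stalk at $\bar\eta$ lies in degree $d$. The complex $\Phi(\sI)$ is supported on $\Sigma$. It lies in degrees at most $d$, because $\sI_c$ and $\Psi(\sI)$ do. The specialization map $H^i(V,\sI_c)\to H^i(V,\sI_{\bar\eta})$ is therefore injective for $i\ge d+2$. It follows that the stalk of $\sF$ at $c$ lies in degrees $d$ and $d+1$.

By (a), this stalk is pure of weight $d+1$ in degree $d+1$. By (b), it has weights at most $d$ in degree $d$. Proposition \ref{prop:sheaf} (ii) now gives the first formula of (iv), where $P^-P^0$ and $P^+$ are the Frobenius polynomials in degrees $d$ and $d+1$. The second formula follows from (a) and (b) for $i\ge d$. For $i<d$, it follows from the hard Lefschetz theorem, because the symmetry of $\mu(\sigma,i)$ gives $Q_i(c;T)=Q_{2d-i}(c;q^{i-d}T)$. The proof of Theorem \ref{thm:main} is complete.\qed

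\subsection{The Hasse--Weil zeta function.}

The same factors describe the usual zeta function of every hypersurface. Let $m=1$ and $V=\bP^n$, and let $X_c$ be defined by a form $f=\sum_{a\in A}c_aT^a$ of degree $D\geq1$ that is not divisible by any variable. We identify $M$ with the lattice of vectors in $\bZ^{n+1}$ whose coordinate sum is divisible by $D$. For $J\subset\{1,\dots,n+1\}$, let $\tau(J)$ be the face $C\cap\bR^J$. Define polynomials $e_\sigma(t)=\sum_je_{\sigma,j}t^j$ by
\begin{equation}\label{eq:e}
\sum_{\sigma\ge\tau}g_{\tau,\sigma}(t)\,e_\sigma(t)=\sum_{\tau(J)=\tau}(t-1)^{\#J-\dim\tau}.
\end{equation}

\begin{proposition}\label{prop:HW}
For every $c\in B^\circ(k)$,
\[
\zeta(X_c,T)\prod_{i=0}^{n-1}(1-q^iT)=\prod_{\sigma,\fo,j}P_{\sigma,\fo}(c;q^{j-1}T)^{(-1)^{\dim\sigma+1}e_{\sigma,j}}.
\]
\end{proposition}

\begin{proof}
The Veronese cone $\Spec k[\bN^{n+1}\cap M]$ consists of its vertex and a $\Gm$-torsor over $\bP^n$, on whose fibers $f$ is linear. The sum of $\theta_r(f)$ over its $\bF_{q^r}$-points is therefore
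\[
1+q^r\#X_c(\bF_{q^r})-\#\bP^n(\bF_{q^r})=q^r\big(\#X_c(\bF_{q^r})-\#\bP^{n-1}(\bF_{q^r})\big).
\]
Its orbits are indexed by the sets $J$, and the orbit of $J$ is a trivial torus bundle over $O_{\tau(J)}$. By \eqref{eq:total}, \eqref{eq:e} and Definition \ref{def:F}, the same sum equals
\[
\sum_J(q^r-1)^{\#J-\dim\tau(J)}\sum_{\beta'}H(\tau(J),\beta';c)_r=\sum_\sigma(-1)^{\dim\sigma}e_\sigma(q^r)\sum_\beta F(\sigma,\beta;c)_r.
\]
Exponentiating the generating series gives the formula.
\end{proof}

We end by returning to the pencils \eqref{eq:miy} with smooth $X_0$. By \cite[Proposition 2.1]{Miy}, we may write $T^{a_i}=T_i^nT_{i^*}$, where the map $i\mapsto i^*$ is injective on its non-fixed points. The indices thus split into loops, that is, cycles of length at least two, and chains ending in a fixed point. The cone $C$ is simplicial and contains $(1,\dots,1)$ in its interior \cite[Proposition 2.2]{Miy}. We identify a subset $K\subset\{1,\dots,n+1\}$ with the face spanned by the $a_i$ for $i\in K$.

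Call $K$ \emph{even} if $K^*\subset K$ and the complement of $K$ meets each loop and each chain in an even number of indices. Let $\kappa(K)$ be the number of loops in this complement. As in \cite{Miy}, define $P(T)$ by $\zeta(X_\lambda,T)=P(T)^{(-1)^n}/\prod_{i=0}^{n-1}(1-q^iT)$.

\begin{corollary}\label{cor:miy}
For every $q$ and every $\lambda\in\bF_q^\times$, whether $X_\lambda$ is smooth or not,
\[
P(T)=\prod_{K\text{ even}}\ \prod_{\fo\subset\Gamma_K}P_{K,\fo}\big(c;q^{(n-1-\#K)/2}T\big)^{2^{\kappa(K)}},\qquad c=(c_1,\dots,c_{n+1},-\lambda).
\]
The factors of $K=\{1,\dots,n+1\}$ are given by \eqref{eq:BCM}, and the others by the products of Gauss sums in Proposition \ref{prop:one} \textup{(i)}.
\end{corollary}

\begin{proof}
Assume that $i\in K$ and $i^*\notin K$. The $i^*$-th coordinate of $\sum_{j\in K}s_ja_j$ is $s_i$. Hence $s_i=0$ for every element of $\Gamma_K$, and $P_{K,\fo}=1$ by Proposition \ref{prop:one} (i). We may therefore assume that $K^*\subset K$.

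All $g_{\tau,\sigma}$ equal $1$, and $\tau(J)=\{i\in J\mid i^*\in J\}$. M\"obius inversion of \eqref{eq:e} gives
\[
e_K(t)=\sum_{J\supset K}\prod_{i\notin K}\Theta_{1_J(i),\,1_J(i^*)},\qquad\Theta=\begin{pmatrix}1&1\\t-1&-1\end{pmatrix},
\]
where $1_J$ is the indicator function and the rows and columns are indexed by $0$ and $1$. The complement of $K$ consists of loops and initial segments of chains, and the sum is a product over these pieces.

We have $\Theta^2=t\cdot\mathrm{Id}$. A loop of length $l$ contributes $\Tr\Theta^l$, which is $2t^{l/2}$ for even $l$ and $0$ for odd $l$. A segment of length $l$ contributes the sum of the second column of $\Theta^l$; this includes a whole chain, since $\Theta_{00}=\Theta_{01}$. That sum is $t^{l/2}$ for even $l$ and $0$ for odd $l$. Thus $e_K=2^{\kappa(K)}t^{(n+1-\#K)/2}$ if $K$ is even, and $e_K=0$ otherwise. For even $K$, we have $(-1)^{\#K+1}=(-1)^n$, and Proposition \ref{prop:HW} gives the formula.
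\end{proof}

\end{document}
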